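\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the localization of favorite points]
{A short proof of the localization of favorite points\\
for diffusion in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_X(t)$ be the point where a diffusion $X$ in a Brownian potential
has the largest local time at time $t$. Cheliotis proved that, almost
surely and up to a small change of time, $F_X(e^r)$ stays within a
polylogarithmic distance of the valley bottom $b_r$. We give a short proof,
based on one estimate for the square root of Brownian local time. The proof
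also shows that the distance tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a two-sided Brownian motion, and let $X$ be Brox's diffusion in
the environment $W$. Formally,
\[
dX(t)=d\omega(t)-\tfrac12W'(X(t))\,dt,\qquad X(0)=0,
\]
with $\omega$ a Brownian motion independent of $W$. At a large time $e^r$
the diffusion is likely to be close to the bottom $b_r$ of a valley of $W$
of depth at least $r$ \cite{Br}. Being recurrent, $X$ cannot remain close
to $b$ at all times. Cheliotis \cite{Ch08} showed that its favorite point
does.

Write $L_X(t,y)$ for the jointly continuous occupation density of $X$. The
maximizers of $L_X(t,\cdot)$ are the \textbf{favorite points} at time
$t>0$, and $F_X(t)$ denotes the smallest one. Given $c>0$ and $|x|>1$, let
$I(x)$ be the open interval with center $x$ and radius $(\log|x|)^c$.

\begin{theorem}
Almost surely there is a $\tau>0$ with the following property. The jumps of
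$b$ in $[\tau,\infty)$ form a sequence $s_1<s_2<\cdots$ tending to
infinity, the value $x_n$ of $b$ on $(s_n,s_{n+1})$ satisfies $|x_n|>e$,
and there are $t_1<t_2<\cdots$ such that, for all $n\ge1$,
\begin{itemize}
\item[(i)] $|F_X(e^t)-x_n|<e^{-\sqrt t/7}$ for all $t\in(t_n,t_{n+1})$;
\item[(ii)] $|\sqrt{t_n}-\sqrt{s_n}|\le2$.
\end{itemize}
In particular $t_n/s_n\to1$, and, for any $c>0$, we have
$F_X(e^t)\in I(x_n)$ for all $n\ge1$ and $t\in(t_n,t_{n+1})$.
\end{theorem}

The last sentence, with $c>6$, is the theorem of \cite{Ch08}. The rates in
(i) and (ii) are the ones that the argument gives most easily; we have not
optimized them. The corollary in \cite{Ch08} improves in the same way.

\begin{corollary}
Almost surely there is a strictly increasing
$\lambda:[0,\infty)\to[0,\infty)$ such that $\lambda(s)/s\to1$ and
$|F_X(e^{\lambda(s)})-b_s|<e^{-\sqrt s/8}$ for all large $s$.
\end{corollary}

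\begin{remark}
The only earlier proof that we know is that of \cite{Ch08}, which builds on
the work of Hu and Shi \cite{HS}. (We refer to the arXiv version.) It
compares local times at the hitting times of several auxiliary points, and
treats separately the jumps at which $b$ changes sign. The auxiliary points
are controlled by excursion theory and path decompositions of $W$, and the
limit $t_n/s_n\to1$ needs further estimates on hitting times. These steps
are absent here. From \cite{Ch08} we keep the use of the Ray--Knight
theorem, the Borel--Cantelli argument along a deterministic sequence of
depths, and the idea that the favorite point changes valley only once
because $X$ does not go back in time to the old valley.
\end{remark}

\begin{remark}
Andreoletti and Diel \cite{AD} proved, in probability, that the local time
near the bottom is asymptotically proportional to $e^{-W}$. They did so by
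applying both Ray--Knight theorems at an inverse local time of the bottom.
Diel \cite{Di} made this quantitative and deduced that, almost surely, most
of the time is spent near four points. Lemma~\ref{quenched}(a) below is a
form of their estimate that holds in the whole valley and from time zero.
We obtain it by taking square roots, a device familiar from the study of
cover times \cite{DLP}; see also \cite{Cr} for moduli of continuity of
local times in terms of resistance. Lemma~\ref{decimation} is the
decimation rule of Le Doussal, Monthus and Fisher \cite{LMF}. The
observation that two nearby slopes are rarely both close to the minimal
height appears in \cite{Ch05}.
\end{remark}

The rest of this section contains definitions and an outline.
Section~\ref{proof} proves the theorem from five properties of the
environment, and Section~\ref{env} verifies them.

\subsection{Definitions}
Let $B$ be a standard Brownian motion independent of $W$, with local time
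$L_B$. As in \cite{Br}, set
\[
A(y)=\int_0^ye^{W(z)}dz,\qquad
T(u)=\int_0^ue^{-2W(A^{-1}(B(v)))}dv,\qquad
X=A^{-1}\circ B\circ T^{-1}.
\]
A change of variables gives
\begin{equation}\label{LX}
L_X(t,y)=e^{-W(y)}L_B(T^{-1}(t),A(y)).
\end{equation}
We write $\PP$ for the joint law of $(W,B)$, and $P_W$ for the law given $W$.

For $h>0$, a point $x$ is an \textbf{$h$-minimum} if it minimizes $W$ over
some interval at both ends of which $W\ge W(x)+h$. An \textbf{$h$-maximum}
is an $h$-minimum of $-W$. We recall the elementary properties of these
points (see \cite[\S1]{NP}, \cite{Ch05}). Almost surely, for every $h$, the
$h$-extrema form a locally finite set that is unbounded in both directions
and does not contain $0$, and maxima and minima alternate. The interval
between two consecutive $h$-extrema is a \textbf{slope}. Its endpoints,
the \textbf{top} and the \textbf{bottom}, are the points where $W$ attains
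its maximum and its minimum over the slope. The difference of these two
values is the \textbf{height}, and it is at least $h$. Since no
$h$-extremum lies inside a slope,
\begin{equation}\label{norise}
W(z)<W(y)+h\quad\text{if $y$ is in a slope and $z$ is between $y$ and its bottom.}
\end{equation}
Two slopes with a common bottom form a \textbf{valley}. Finally, $b_h$ is
the bottom of the slope that contains $0$.

\subsection{Outline of the proof}
Take $h=k^2$ with $k$ a large integer. In each valley near the origin, with
bottom $x$, we show that
\[
\sqrt{L_X(t,y)}=e^{-(W(y)-W(x))/2}\sqrt{L_X(t,x)}+O(k^{10}e^{k^2/2}),
\]
whether or not $X$ has reached $x$. When $(k+1)^2\le\log t\le(k+2)^2$, the
error is negligible next to the square root of the largest local time. So a
favorite point must be very close to a bottom that $X$ has already visited.
By these times $X$ has not climbed any slope of height $(k+3)^2$ or more,
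and at most one slope near the origin is lower than that. Hence $X$ has
visited at most two valleys, and has not returned to the first since
reaching the bottom of the second. It remains to join these deterministic
time windows, which yields (i) and (ii) together.

\section{Proof of the Theorem}\label{proof}

\subsection{A lemma on Brownian local time}
We use the Ray--Knight theorems in the following form.

\begin{fact}\label{RK}
Let $a\in\R$, $v\ge0$ and $\theta=\inf\{u:L_B(u,a)>v\}$. For either choice
of sign, the process $Z_z=L_B(\theta,a\pm z)$, $z\ge0$, satisfies
\[
Z_0=v,\qquad dZ_z=2\sqrt{Z_z}\,d\beta_z+\delta(z)\,dz.
\]
Here $\beta$ is a standard Brownian motion, possibly on an enlarged space,
and $\delta(z)$ equals $2$ if $a\pm z$ is between $0$ and $a$, and $0$
otherwise. In particular, the local time of $B$ at $0$ when it first hits
$a\neq0$ is exponential with mean $2|a|$.
\end{fact}

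Indeed, the local times gathered before and after the first visit to $a$
are independent, they are described by the first and second Ray--Knight
theorems respectively, and squared Bessel processes are additive
\cite[Ch.~XI, \S\S1--2]{RY}. We also use the standard bound
\begin{equation}\label{gauss}
\PP\Big(\max_{[0,z]}|\beta|>r\Big)\le2e^{-r^2/(2z)}.
\end{equation}

\begin{lemma}\label{basic}
Let $a\in\R$ and $N\ge100$. With probability at least $1-e^{-N}$,
\[
\Big|\sqrt{L_B(u,a+z)}-\sqrt{L_B(u,a)}\Big|\le N\sqrt{1+|z|}
\]
for all $|z|\le e^N$ and all $u\ge0$ such that $L_B(u,a)\le e^{2N}$.
\end{lemma}

\begin{proof}
Let $R=\sqrt Z$, with $Z$ as in Fact~\ref{RK}, and let $i\ge1$. By It\^o's
formula, $dR=d\beta+\frac{\delta-1}{2R}\,dz$ on every interval on which
$R\ge\sqrt i$, and there the drift is at most $1/(2\sqrt i)$ in absolute
value. If $|R_z-R_0|>\sqrt i$, then by continuity $[0,z]$ contains such an
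interval across which $R$ changes by $|R_z-R_0|-\sqrt i$. Therefore
\begin{equation}\label{path}
|R_z-R_0|\le\tfrac32\sqrt i+2\max_{[0,i]}|\beta|\qquad\text{for }0\le z\le i.
\end{equation}
Let $\theta_j=\inf\{u:L_B(u,a)>j^2\}$. Apply \eqref{path} at the times
$\theta_j$, for both signs and all integers $0\le j\le\lceil e^N\rceil$ and
$1\le i\le\lceil e^N\rceil$. By \eqref{gauss}, each of the maxima is at
most $N\sqrt i/4$, except on an event of total probability at most
$4(e^N+2)^2e^{-N^2/32}\le e^{-N}$. Off this event,
\[
\Big|\sqrt{L_B(\theta_j,a+z)}-j\Big|\le\tfrac12(N+3)\sqrt{1+|z|}
\qquad\text{for }|z|\le e^N,\ 0\le j\le\lceil e^N\rceil.
\]
Local time is nondecreasing in $u$. Moreover $\sqrt{L_B(u,a)}$ vanishes for
$u\le\theta_0$ and lies in $[j,j+1]$ for $u\in[\theta_j,\theta_{j+1}]$. So
passing from the times $\theta_j$ to all $u$ adds at most $1$ to the bound.
\end{proof}

\subsection{Three lemmata}
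For an integer $k$, list the $k^2$-extrema in increasing order as
$(y_i)_{i\in\mathbb Z}$, with $y_0=b_{k^2}$. We only look at
$[y_{-3},y_3]$. This interval consists of \emph{six slopes}, which form
\emph{three valleys} with bottoms $y_{-2},y_0,y_2$. The central valley
$[y_{-1},y_1]$ contains $0$. Call $k$ \textbf{good} if the following hold.
\begin{itemize}
\item[(G1)] $y_3-y_{-3}\le k^6$.
\item[(G2)] $|W(y)-W(z)|\le\log k$ for all $y,z\in[-k^6,k^6]$ with
$|y-z|\le1$.
\item[(G3)] At most one of the six slopes has height less than $(k+4)^2$.
\item[(G4)] If $m$ is the top of the slope containing $0$, then
$W\le W(m)-\sqrt k$ between $0$ and $y_0$.
\item[(G5)] If $y$ lies in one of the three valleys, $x$ is the bottom of
that valley, and $W(y)-W(x)\le e^{-k/2}$, then $|y-x|\le2e^{-k/6}$.
\end{itemize}
Lemma~\ref{good} in Section~\ref{env} shows that almost surely all large
$k$ are good. By (G1) and (G2), each of the six slopes then has length
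greater than $1$.

\begin{lemma}\label{decimation}
Let $k$ be good and $k^2\le r\le(k+4)^2$. If both slopes of the central
valley have height at least $r$, then $b_r=y_0$. If the right one has
height less than $r$, then $b_r=y_2$. If the left one does, then
$b_r=y_{-2}$.
\end{lemma}

\begin{proof}
Every $r$-extremum is one of the $y_i$, and $y_i$ is an $r$-extremum if
both adjacent slopes have height at least $r$. This gives the first claim.
Suppose that $[y_0,y_1]$ has height less than $r$. By (G3) the other five
slopes have height at least $r$. So $y_{-1}$ and $y_2$ are $r$-extrema,
$W(y_2)<W(y_0)$, and $W(y_{-1})>W(y_1)$. Thus, to the right of $y_0$, the
path gets below $W(y_0)$ before it reaches $W(y_0)+r$, so $y_0$ is not an
$r$-extremum. Looking to the left of $y_1$ shows the same for $y_1$. Hence
$y_{-1}<0<y_2$ are consecutive $r$-extrema, and $b_r=y_2$. The last case is
symmetric.
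\end{proof}

We say that $X$ \textbf{climbs} a slope if it visits the bottom and later
the top.

\begin{lemma}\label{quenched}
Almost surely, the following hold for all large $k$.
\begin{itemize}
\item[(a)] If $t\le e^{(k+2)^2}$ and $y$ lies in one of the three valleys,
with bottom $x$, then
\begin{equation}\label{profile}
\Big|\sqrt{L_X(t,y)}-e^{-(W(y)-W(x))/2}\sqrt{L_X(t,x)}\Big|
\le2k^{10}e^{k^2/2}.
\end{equation}
\item[(b)] If one of the six slopes has height at least $(k+3)^2$, then $X$
has not climbed it by time $e^{(k+2)^2}$.
\item[(c)] $X$ hits $y_0$ before $\{y_{-1},y_1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $W$ for which all large $k$ are good. By the Borel--Cantelli lemma, we
may discard events whose $P_W$-probabilities are summable in $k$. Let $x$
be one of the three bottoms, and put
\[
V=W-W(x),\qquad \kappa=e^{-W(x)},\qquad \Lambda=e^{(k+2)^2+k}.
\]
Under $P_W$, the process $\tilde B(u)=\kappa B(u/\kappa^2)$ is a standard
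Brownian motion, and \eqref{LX} reads
\begin{equation}\label{scaled}
e^{V(y)}L_X(t,y)=L_{\tilde B}\big(\kappa^2T^{-1}(t),\kappa A(y)\big).
\end{equation}

(a) Apply Lemma~\ref{basic} to $\tilde B$ with $a=\kappa A(x)$ and $N=k^7$.
For $y$ in the valley of $x$, take $z=\kappa A(y)-a=\int_x^ye^V$. By (G1)
and (G2) we have $0\le V(y)\le k^6\log k$, so \eqref{norise} gives
\[
|z|\le k^6e^{V(y)+k^2}\le e^N.
\]
Multiply the inequality of Lemma~\ref{basic} by $e^{-V(y)/2}$ and use
\eqref{scaled}. This bounds the left side of \eqref{profile} by
$k^7(1+k^6e^{k^2})^{1/2}$. So, off an event of probability at most
$e^{-k^7}$, \eqref{profile} holds throughout the valley for all $t$ with
$L_X(t,x)\le\Lambda$.

If $L_X(t,x)=\Lambda$, then \eqref{profile} and (G2) give
$L_X(t,y)\ge\Lambda/(4k)$ for $y\in[x,x+1]$. Integrating over $y$, we get
$t\ge\Lambda/(4k)>e^{(k+2)^2}$. By continuity in $t$, it follows that
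\begin{equation}\label{cap}
L_X\big(e^{(k+2)^2},x\big)<\Lambda,
\end{equation}
which proves (a).

(b) Let the slope have bottom $x$ and top $m$. Consider the local time of
$X$ at $x$ at the moment when the first climb is completed. By
\eqref{scaled}, the strong Markov property and Fact~\ref{RK}, it is
exponential with mean $2|\int_x^me^V|$. By (G2), this mean is at least
$e^{(k+3)^2}/k$. So this local time is less than $\Lambda$ with probability
at most $ke^{-k}$. Otherwise, by \eqref{cap}, the climb is completed after
time $e^{(k+2)^2}$.

(c) Only the top $m$ in (G4) can be reached before $y_0$. By (G1), (G2) and
(G4), this has probability
\[
\frac{|A(y_0)|}{|A(y_0)-A(m)|}
\le\frac{k^6e^{W(m)-\sqrt k}}{e^{W(m)}/k}=k^7e^{-\sqrt k}.\qedhere
\]
\end{proof}

From now on $t$ denotes logarithmic time. Let $J_k=[(k+1)^2,(k+2)^2]$, and
say that $t$ has \textbf{type} $x$ if $|F_X(e^t)-x|<e^{-\sqrt t/7}$.

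\begin{lemma}\label{window}
Almost surely, for all large $k$, every $t\in J_k$ has type $b_{k^2}$ or
type $b_{(k+3)^2}$. If some $t\in J_k$ has type $b_{(k+3)^2}$, then so does
every larger element of $J_k$.
\end{lemma}

\begin{proof}
Put $x'=b_{(k+3)^2}$, which is one of $y_{-2},y_0,y_2$ by
Lemma~\ref{decimation}. Let $U$ be the central valley and $U'$ the valley
of $x'$; they may coincide. By Lemma~\ref{decimation} and (G3), all slopes
in $U\cup U'$ have height at least $(k+3)^2$, except, when $x'\ne y_0$, the
one that leads up from $y_0$ towards $x'$. So parts (b) and (c) of
Lemma~\ref{quenched} show that, up to time $e^{(k+2)^2}$,
\begin{equation}\label{trap}
\text{$X$ stays in $U\cup U'$, and if $x'\neq y_0$ it does not visit $U$ after hitting $x'$.}
\end{equation}

Let $t\in J_k$, $y=F_X(e^t)$ and $M=L_X(e^t,y)$. By \eqref{trap} and (G1),
we have $y\in U\cup U'$ and $M\ge e^t/k^6\ge e^{k^2+2k}/k^6$. The right
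side of \eqref{profile} is therefore at most $\varepsilon\sqrt M$, where
$\varepsilon=2k^{13}e^{-k}$. Let $x\in\{y_0,x'\}$ be the bottom of a valley
containing $y$. Then
\[
(1-\varepsilon)\sqrt M\le e^{-(W(y)-W(x))/2}\sqrt{L_X(e^t,x)}
\le e^{-(W(y)-W(x))/2}\sqrt M.
\]
It follows that $X$ has visited $x$ by time $e^t$, and that
$W(y)-W(x)\le-2\log(1-\varepsilon)\le e^{-k/2}$. By (G5),
$|y-x|\le2e^{-k/6}<e^{-\sqrt t/7}$. So $t$ has type $x$, which proves the
first claim.

Now suppose that $t<t'$ are in $J_k$, and that $t$ has type $x'$ while $t'$
does not. Then $y=F_X(e^t)$ lies in $U'$. By the previous paragraph, $X$
has visited $x'$ by time $e^t$, and $y'=F_X(e^{t'})$ lies in
$U\setminus U'$. By \eqref{trap}, $y'$ gains no local time between $e^t$
and $e^{t'}$. Hence
\[
L_X(e^{t'},y')=L_X(e^t,y')\le L_X(e^t,y)\le L_X(e^{t'},y)\le L_X(e^{t'},y').
\]
So $y$ and $y'$ are both favorite points at both times. Since $F_X$ is the
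smallest favorite point, $y=y'$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\subsubsection{Proof of the Theorem}
First, $|b_r|\to\infty$. Indeed, given $K$, choose $z$ with
$W(z)<\min_{[-K,K]}W$. Once $r$ exceeds the oscillation of $W$ on
$[-|z|,|z|]$, no point of $[-K,K]$ is an $r$-minimum.

Choose $k_0$ such that every $k\ge k_0$ is good and satisfies the
conclusion of Lemma~\ref{window}, and such that $|b_r|>e$ for $r\ge k_0^2$.
Set $\tau=(k_0+3)^2$. By Lemma~\ref{decimation}, the restriction of $b$ to
$[k_0^2,\infty)$ is a left continuous step function with at most one jump
in each interval $[k^2,(k+4)^2)$. As $|b_r|\to\infty$, its jumps in
$[\tau,\infty)$ form an infinite sequence $s_n\uparrow\infty$. The integers
$j_n=\lfloor\sqrt{s_n}\rfloor$ satisfy $j_1\ge k_0+3$ and
$j_{n+1}\ge j_n+4$. With $x_0=b_{s_1}$, we have
\[
\big(b_{k^2},b_{(k+3)^2}\big)=
\begin{cases}
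(x_{n-1},x_n)&\text{if }j_n-2\le k\le j_n,\\
(x_n,x_n)&\text{if }j_n+1\le k\le j_{n+1}-3.
\end{cases}
\]

The windows $J_k$ of the second kind make up the interval
$[(j_n+2)^2,(j_{n+1}-1)^2]$, which has length greater than $1$. By
Lemma~\ref{window}, all of its points have type $x_n$. The three windows of
the first kind make up $K_n=[(j_n-1)^2,(j_n+2)^2]$, whose right endpoint
thus has type $x_n$. Define
\[
t_n=\inf\{t\in K_n:t\text{ has type }x_n\}.
\]
By Lemma~\ref{window}, the points of $K_n$ below $t_n$ have type $x_{n-1}$.
Those above $t_n$ have type $x_n$, by the second claim of that lemma and
because consecutive windows share an endpoint. Hence $t_{n+1}>t_n+1$, and
every $t\in(t_n,t_{n+1})$ has type $x_n$. This is (i). Part (ii) holds
because $\sqrt{t_n}\in[j_n-1,j_n+2]$ and $\sqrt{s_n}\in[j_n,j_n+1)$. The
last sentence of the theorem follows, since $s_n\to\infty$ and
$(\log|x_n|)^c>1$. \qed

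\subsubsection{Proof of the Corollary}
Let $\lambda$ map $[0,s_1]$ onto $[0,t_1]$, and each $(s_n,s_{n+1}]$ onto
$(t_n,t_{n+1}-1]$, by increasing affine maps. For $s\in(s_n,s_{n+1}]$, the
ratio $\lambda(s)/s$ lies between $t_n/s_n$ and $(t_{n+1}-1)/s_{n+1}$, so
it tends to $1$. For such $s$ we also have $b_s=x_n$, and (i) gives the
claim. \qed

\section{A lemma on the environment}\label{env}

We need the following consequence of L\'evy's theorem on reflected Brownian
motion (see \cite[\S1]{NP}).

\begin{fact}\label{levy}
Let $w$ be a standard Brownian motion, and let $\sigma$ be the first time
at which $w$ exceeds its running minimum by $h$. Then
$\mathbb E\sigma=h^2$, and $-\min_{[0,\sigma]}w$ is exponential with mean
$h$.
\end{fact}

\begin{lemma}\label{good}
Almost surely, all large $k$ are good.
\end{lemma}

\begin{proof}
We show that $k$ fails to be good with probability $O(k^{-3/2})$. The
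Borel--Cantelli lemma then applies. Put $h=k^2$.

\smallskip
\emph{Conditions} (G1), (G3), (G4). By symmetry, it suffices to bound the
probability that $y_0>0$ and one of them fails. We use the alternating
stopping times of \cite{NP}. Let $\sigma_0=0$. For odd $i$, let $\sigma_i$
be the first time after $\sigma_{i-1}$ at which $W$ is $h$ above its
minimum since $\sigma_{i-1}$. For even $i$, let it be the first time at
which $W$ is $h$ below its maximum since $\sigma_{i-1}$. Let $\eta_i$ be
the absolute difference between this extreme value and $W(\sigma_{i-1})$.
Define $\sigma_i'$ and $\eta_i'$ in the same way from the independent
Brownian motion $(-W(-y))_{y\ge0}$. By the strong Markov property and
Fact~\ref{levy}, all the $\eta_i$ and $\eta_i'$ are independent
exponentials with mean $h$, and
$\mathbb E\sigma_i=\mathbb E\sigma'_i=ih^2$.

On the event $\{y_0>0\}$, it follows from \eqref{norise} by induction on
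$i$ that $\sigma_i\in(y_{i-1},y_i]$ and that the $i$th extreme value is
attained at $y_{i-1}$. Likewise $-\sigma_i'\in[y_{-i-1},y_{-i})$, and the
$i$th extreme value on the left is attained at $y_{-i}$. So, on this event,
$y_3-y_{-3}\le\sigma_4+\sigma_3'$ and $W(y_{-1})=\eta_1'$, and the six
heights are, from left to right,
\begin{equation}\label{heights}
h+\eta_3',\quad h+\eta_2',\quad \eta_1'+\eta_1,\quad
h+\eta_2,\quad h+\eta_3,\quad h+\eta_4.
\end{equation}
The three probabilities below are computed without conditioning on
$\{y_0>0\}$.

If (G1) fails, then $\sigma_4+\sigma_3'>k^6$. By Markov's inequality, this
has probability at most $7/k^2$.

If (G3) fails, then two of the variables in \eqref{heights} lie in
$[k^2,(k+4)^2)$. These variables are independent and have densities bounded
by $1/h$. So this has probability at most $15(8k+16)^2/k^4=O(k^{-2})$.

Let $\xi$ be the point where $W$ attains its minimum over $[0,\sigma_1]$,
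and let $S=\max_{[0,\xi]}W$. If (G4) fails, then $S\le\eta_1'<S+\sqrt k$.
Since $\eta_1'$ is independent of $S$, this has probability at most
$\sqrt k/h=k^{-3/2}$.

\smallskip
\emph{Condition} (G2). If it fails, then
$\max_{[i,i+2]}|W-W(i)|>\frac12\log k$ for some integer $i$ with
$|i|\le k^6$. By \eqref{gauss}, this has probability
$O(k^6e^{-(\log k)^2/16})$.

\smallskip
\emph{Condition} (G5). Put $d=e^{-k/6}$, and consider the cells
$[id,(i+1)d]$, $i\in\mathbb Z$, that meet $[-k^6,k^6]$. For two disjoint
cells, the difference between the minima of $W$ over them is the sum of the
increment of $W$ across the gap and an independent variable. That increment
is Gaussian with variance at least $d$. So the two minima are within
$e^{-k/2}$ of each other with probability at most $e^{-k/2}d^{-1/2}$. There
are $O(k^{12}d^{-2})$ pairs of cells. Hence, off an event of probability
$O(k^{12}e^{-k/12})$, any two cells whose minima differ by at most
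$e^{-k/2}$ intersect.

Assume this, together with (G1) and (G2), and let $x,y$ be as in (G5). At
the ends of their valley $W\ge W(x)+k^2$, so by (G2) both $x$ and $y$ are
at distance more than $1$ from these ends. A cell containing $x$ and a cell
containing $y$ therefore lie in the valley, and their minima belong to
$[W(x),W(x)+e^{-k/2}]$. So the two cells intersect, and $|x-y|\le2d$.
\end{proof}

\end{document}
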